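\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}

\begin{document}

\title{Necessary and Sufficient Conditions for\\ Fast Switching Synchronization in\\ Randomly Varying Network Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stilwell, Bollt and Roberson \cite{SBR} showed that oscillators on a periodically switched network synchronize when the averaged network does and the switching is fast enough. We prove that under random switching the averaged criterion is also necessary, apart from the borderline case of a zero exponent. More precisely, every transverse Lyapunov exponent of the switched network converges to the corresponding exponent of the averaged network. The synchronous motion may be any ergodic flow, the coupling matrix is arbitrary, and the graphs may be directed. The result covers blinking networks, Markov switching, moving neighborhood networks of random walkers, and periodic schedules with arbitrarily small timing jitter. Randomness cannot be dispensed with. We construct a smooth oscillator, two copies of which synchronize under periodic on-off coupling of every sufficiently small period, although the averaged network has a positive transverse exponent.
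\end{abstract}

MSC: 34D06, 34D08, 34C29, 37H15, 93C30

\section{Introduction}

Synchronization of coupled oscillators is observed in lasers, chemical reactions, neural tissue and many other systems \cite{PRK}. For identical oscillators on a static network, its linear stability is decided by the master stability function of Pecora and Carroll \cite{PC}, evaluated at the eigenvalues of the graph Laplacian. The test works in both directions: negative values give stability, and one positive value gives instability.

Many networks are not static, because links fail or agents move \cite{SB}. The standard tool in this setting is the fast switching criterion of Stilwell, Bollt and Roberson \cite{SBR}, by which uniform exponential stability of synchrony passes from the averaged network to a rapidly and periodically switched one. Sufficient conditions of the same kind are known for blinking networks \cite{BBH,HBB}, for networks of random walkers \cite{PSBS} and for random directed networks \cite{PSB}. Refined bounds on the switching period appear in \cite{MC}, and the field is reviewed in \cite{review}.

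The criterion is also commonly read in reverse, to conclude that fast switching cannot synchronize a network whose average is unstable. This reading is used for limit cycles in \cite{Lucas}, and for chaotic oscillators in the study of windows of opportunity \cite{JBPB}. Its validity is a question about linear equations
\begin{equation}\label{eq.intro}
 \dot z(t)=\big(A(t)+E(t/\eps)\big)z(t),
\end{equation}
where $E$ has mean zero. Does the largest Lyapunov exponent of \eqref{eq.intro} tend to that of $\dot x=A(t)x$ as $\eps\to0$? For constant $A$ and Markov $E$, convergence has been proved for planar systems \cite{BLMZ}, for cooperative systems \cite{BS,MS}, and under an additional algebraic condition \cite{CMMS}. When $A(t)$ is generated by a chaotic trajectory there is a further obstacle. Lyapunov exponents are then discontinuous functions of the coefficients, because a small perturbation can turn an expanding direction into a contracting one \cite{Bochi}. Closeness of solutions on bounded time intervals therefore gives no lower bound on the exponent.

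We show that the answer is yes for the usual models of random switching (Theorem \ref{thm.main}) and no for periodic switching (Theorem \ref{thm.periodic}). To our knowledge neither statement was known for general ergodic synchronous motion.

The closest earlier results concern the stochastic stability of Lyapunov exponents, and are due to Millionshchikov \cite{Mil}, Nguyen Dinh Cong \cite{Cong}, Ledrappier and Young \cite{LY}, and Froyland, Gonz\'alez-Tokman and Quas \cite{FGQ}. They treat small, continuously distributed noise that is suitably nondegenerate. Switching noise has amplitude of order one, may take only two values, and acts only in the few matrix directions that the coupling allows. From \cite{LY,FGQ} we take the use of time blocks of logarithmic length. We handle degeneracy by factoring out an invariant subspace, in the spirit of \cite{FK}. In place of a density we use the decoupling device of Costello, Tao and Vu \cite{CTV}, applied to a few short pieces of the switching signal.

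\section{Preliminaries}

As in \cite{SBR}, the network consists of $r$ identical oscillators,
\begin{equation}\label{eq.net}
 \dot x_i=f(x_i)+\sigma B\sum_{j=1}^r l_{ij}(t/\eps)\,x_j,\qquad x_i\in\R^n,\quad i=1,\dots,r.
\end{equation}
Here $f$ is $C^1$, $B\in\R^{n\times n}$ and $\sigma\in\R$. The Laplacian $L(t)=(l_{ij}(t))$ is measurable and takes values in a bounded set $\mathcal L$ of matrices with zero row sums. Vector norms are Euclidean and matrix norms are induced.

Let $\Omega$ be a compact invariant set of the flow $\theta_t$ of $\dot x=f(x)$, and let $\mu$ be an ergodic invariant probability measure on $\Omega$. We linearize \eqref{eq.net} about the synchronous trajectory $\theta_t\omega$ and put $F(t)=Df(\theta_t\omega)$. Let the columns of $Q\in\R^{r\times(r-1)}$ be an orthonormal basis of $(1,\dots,1)^\perp$, and set $U(t)=Q^TL(t)Q$. Zero row sums give $Q^TL=UQ^T$. Hence the transverse part $\xi=(Q^T\otimes I_n)z$ of a perturbation $z$ obeys the closed equation
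\begin{equation}\label{eq.trans}
 \dot\xi=\big(I_{r-1}\otimes F(t)+\sigma U(t/\eps)\otimes B\big)\xi .
\end{equation}
Its transition matrix is denoted by $\Psi(t,s)$. Synchronization is understood in the linearized sense, as in \cite{SBR}: the network \emph{synchronizes} if $\|\Psi(t,0)\|$ decays exponentially.

Replacing $L(t/\eps)$ by a constant matrix $\bar L$, and $U$ by $\bar U=Q^T\bar LQ$, gives the averaged network. By the multiplicative ergodic theorem \cite{Arnold} it has transverse exponents $\chi_1\ge\dots\ge\chi_d$, where $d=n(r-1)$. Let $\lambda_2,\dots,\lambda_r$ be the eigenvalues of $\bar U$, which are those of $\bar L$ with one zero removed. The master stability function $\Lambda(\alpha)$ is the largest exponent of $\dot\zeta=(F(t)+\alpha B)\zeta$, and
\begin{equation}\label{eq.msf}
 \chi_1=\max_{2\le i\le r}\Lambda(\sigma\lambda_i).
\end{equation}
This holds even if $\bar U$ is not diagonalizable. Eigenvectors of $\bar U$ give the inequality $\ge$. The reverse inequality holds because $\bar U$ is similar to matrices arbitrarily close to $\operatorname{diag}(\lambda_2,\dots,\lambda_r)$ and the largest exponent is upper semicontinuous.

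Two classes of switching signals will be used.

\begin{dfn}\label{def.avg}
A bounded signal $L$ has \emph{time-average} $\bar L$ if
\[
 \Delta_N=\limsup_{t\to\infty}\frac1t\int_0^t\Big\|\frac1N\int_u^{u+N}L(v)\,dv-\bar L\Big\|\,du
\]
tends to zero as the integer $N$ tends to infinity.
\end{dfn}

\begin{dfn}\label{def.diff}
A random signal $L$ with values in $\mathcal L$ is \emph{diffusive} if there is a Markov chain $X_0,X_1,\dots$ on a standard Borel space with the following properties. Write $\mathcal F_k$ for the $\sigma$-field generated by $X_0,\dots,X_k$ and $L|_{[0,k)}$.
\begin{enumerate}
\item[(a)] Given $\mathcal F_k$, the law of $\big(X_{k+1},L(k+\cdot)|_{[0,1)}\big)$ is a fixed function of $X_k$.
\item[(b)] The chain has an invariant law $\pi$. For some $n_0$ and $c_0$, its $n_0$-step transition probabilities have densities with respect to $\pi$ that lie between $1/c_0$ and $c_0$.
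\item[(c)] For every linear functional $\ell$ that is not constant on $\mathcal L$, the variance of $\int_0^k\ell(L(t))\,dt$ under $\pi$ is unbounded in $k$.
\end{enumerate}
Its \emph{mean} is $\bar L=\Ex_\pi\int_0^1L(t)\,dt$. The law of $X_0$ is arbitrary.
\end{dfn}

Conditions (a) and (b) say that the signal forgets its past. Condition (c) says that its fluctuations accumulate, and it excludes nonconstant periodic signals. Examples are given in Section \ref{sec.ill}.

\section{Main Result}

For diffusive switching, the static test \eqref{eq.msf} is exact in the fast limit.

\begin{thm}\label{thm.main}
Let $\eta>0$.
\begin{enumerate}
\item[(i)] If $L$ has time-average $\bar L$, there is $\eps^*>0$ such that, for each $0<\eps<\eps^*$ and $\mu$-almost every $\omega$,
\[
 \limsup_{t\to\infty}\frac1t\log\|\Psi(t,0)\|\le\chi_1+\eta .
\]
\item[(ii)] If $L$ is diffusive with mean $\bar L$, there is a nonrandom $\eps^*>0$ such that, for each $0<\eps<\eps^*$ and $\mu$-almost every $\omega$, with probability one
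\[
 \limsup_{t\to\infty}\Big|\frac1t\log\operatorname{sv}_j\Psi(t,0)-\chi_j\Big|\le\eta,\qquad j=1,\dots,d,
\]
where $\operatorname{sv}_j$ is the $j$th largest singular value.
\end{enumerate}
In particular, let $L$ be diffusive and $\chi_1\neq0$. Then, for all sufficiently small $\eps$, the switched network synchronizes almost surely if and only if $\Lambda(\sigma\lambda_i)<0$ for $i=2,\dots,r$. Otherwise $\|\Psi(t,0)\|$ almost surely grows exponentially.
\end{thm}

\begin{rmk}
The averaging hypothesis of \cite{SBR} forces $L$ to be periodic, and the proof there uses uniform exponential stability of the averaged equation. Part (i) needs only a negative exponent, which is what the master stability function measures. It is a semicontinuity argument of a familiar type. The principal new statement is the lower bound in (ii), which requires no irreducibility, hyperbolicity or rank condition. The theorem gives no numerical value for $\eps^*$ and does not decide stability when $\chi_1=0$.
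\end{rmk}

For periodic switching the converse fails, already for two nodes and one link. Let $\varsigma(t)=\operatorname{sign}\cos2\pi t$ and
\begin{equation}\label{eq.onoff}
 r=2,\qquad\sigma=1,\qquad L(t)=\frac{1+\varsigma(t)}2\begin{bmatrix}1&-1\\-1&1\end{bmatrix}.
\end{equation}

\begin{thm}\label{thm.periodic}
There exist a dimension $n$, a $C^\infty$ vector field $f$, a matrix $B$, a pair $(\Omega,\mu)$ as above, and $c,\eps^*>0$ with the following properties. The average of the network \eqref{eq.onoff} has $\chi_1>0$. Nevertheless, for every $0<\eps<\eps^*$ there is $C_\eps$ such that
\[
 \|\Psi(t,s)\|\le C_\eps e^{-c(t-s)}\qquad\text{for all }\omega\in\Omega\text{ and }t\ge s .
\]
\end{thm}

Theorem \ref{thm.periodic} is proved in Section \ref{sec.ill}. Theorem \ref{thm.main} rests on a lemma about general linear equations, which is proved in the Appendix.

\begin{lem}\label{lem.main}
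Let $A:\Omega\to\R^{d\times d}$ be bounded and measurable, with $d$ arbitrary, and let $\chi$ be the largest exponent of $\dot x=A(\theta_t\omega)x$. Let $\Psi$ be the transition matrix of
\begin{equation}\label{eq.lin}
 \dot z=\big(A(\theta_t\omega)+E(t/\eps)\big)z .
\end{equation}
For every $\eta>0$ the following hold for each sufficiently small $\eps$ and almost every $\omega$.
\begin{enumerate}
\item[(i)] If $E$ has time-average zero, then $\limsup_{t\to\infty}t^{-1}\log\|\Psi(t,0)\|\le\chi+\eta$.
\item[(ii)] If $E$ is diffusive with mean zero, then $\limsup_{t\to\infty}\big|t^{-1}\log\|\Psi(t,0)\|-\chi\big|\le\eta$ with probability one.
\end{enumerate}
\end{lem}

\noindent\emph{Proof of Theorem \ref{thm.main}}:\\
Equation \eqref{eq.trans} has the form \eqref{eq.lin} with
\[
 A=I_{r-1}\otimes Df+\sigma\bar U\otimes B,\qquad E=\sigma(U-\bar U)\otimes B .
\]
Definitions \ref{def.avg} and \ref{def.diff} are preserved by affine maps of the signal. Part (i) is therefore Lemma \ref{lem.main}(i).

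For (ii), the exterior power $\wedge^j\Psi$ is the transition matrix for $A^{[j]}+E^{[j]}(t/\eps)$, where the additive compound $G^{[j]}=\frac{d}{dh}\wedge^j(I+hG)|_{h=0}$ is linear in $G$. Thus $E^{[j]}$ is diffusive with mean zero, and the largest exponent for $A^{[j]}$ is $\chi_1+\dots+\chi_j$. Apply Lemma \ref{lem.main}(ii) with $\eta/2$ for each $j$, and use $\operatorname{sv}_j\Psi=\|\wedge^j\Psi\|/\|\wedge^{j-1}\Psi\|$. The last assertion follows from \eqref{eq.msf} on taking $\eta<|\chi_1|$.
\hfill$\blacksquare$

\section{Illustration}\label{sec.ill}

We first check that the standard random networks are diffusive.

\emph{Blinking networks.} Suppose that independent, identically distributed Laplacians are used on successive unit intervals, and let $\mathcal L$ be the support of their law. A one-state chain serves in Definition \ref{def.diff}. The variance in (c) equals $k\operatorname{Var}\ell(L(0))$, so the signal is diffusive.

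\emph{Markov switching and moving agents.} Suppose that (a) and (b) hold and that each graph in $\mathcal L$ can persist for arbitrarily long times with positive probability. If the variance in (c) is bounded, then \eqref{eq.mart} below shows that $\int_0^k\ell(L-\bar L)\,dt$ is bounded by a nonrandom constant. Persistence then forces $\ell=\ell(\bar L)$ on $\mathcal L$, so (c) holds. This covers irreducible continuous-time chains on finitely many graphs. It also covers agents that perform independent lazy random walks on a finite connected graph and are linked according to their positions.

\emph{Periodic schedules with jitter.} Take a cycle of period one through $L_1,\dots,L_p$, such as the five-graph cycle of \cite{SBR}, with its switching instants inside $(0,1)$. Displace all instants by independent copies of a small, bounded, nonconstant random variable of mean zero. Two possible values suffice. If $\zeta_1,\dots,\zeta_p$ are the displacements in one period, the integral of $L$ over that period is $\bar L+\sum_j\zeta_j(L_j-L_{j+1})$, with $L_{p+1}=L_1$. Its image under $\ell$ has zero variance only if all $\ell(L_j)$ agree. Hence the signal is diffusive.

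We now construct the periodic counterexample. The idea is to make the switching send an expanding direction exactly onto a non-expanding one, which is the mechanism behind the discontinuity results of Ma\~n\'e and Bochi \cite{Bochi}. Here one fixed equation must achieve this for every small period and every phase.

\medskip
\noindent\emph{Proof of Theorem \ref{thm.periodic}}:\\
\emph{Step 1: a sequence of symbols.} On the alphabet $\{\mathsf a,\mathsf b,\mathsf u,\mathsf d\}$ define the words
\[
 w_2=\mathsf a,\qquad w_{k+1}=w_k\,g_k\,w_k,\qquad g_k=\mathsf u^{k^4}\,\mathsf b^{k}\,\mathsf d^{k^4}\qquad(k\ge2),
\]
and let $w_\infty$ be their limit. We call $g_k$ a spacer. The word $w_k$ contains $n_k=2^{k-2}$ letters $\mathsf a$ and $n_k-1$ spacers. Since $\sum_k2^{-k}|g_k|<\infty$, the ratio $n_k/|w_k|$ tends to a limit $\nu>0$. Each letter of $w_\infty$ will occupy one unit of time.

\emph{Step 2: a linear equation.} Let $\psi$ be the multiple of $\exp(-1/(t(1-t)))$ on $(0,1)$ that has integral one, extended by zero. This function is of Gevrey order two, so its Fourier transform is $O(e^{-c'|\xi|^{1/2}})$ for some $c'>0$. Put $h_k=2^{-k^3}$, and fix $\gamma\ge100$ with $7.6\gamma\nu\ge10\max\psi$. Let
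\[
 P=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad
 N=\begin{bmatrix}-1&1\\-1&1\end{bmatrix},\qquad
 H=\frac12\begin{bmatrix}1&-1\\-1&1\end{bmatrix}.
\]
Then $N^2=0$, $HN=0$, $NH=N$ and $\|N\|=2$.

Write $\varsigma_\eps(t)=\varsigma(t/\eps+\varphi)$, with an arbitrary phase $\varphi$. Consider the eight planar equations
\begin{equation}\label{eq.planar}
 \dot v=\big(A_*(t)+\varsigma_\eps(t)M_{p,i}(t)\big)v,\qquad p\in\{0,1\},\quad i\in\{0,1,2,3\}.
\end{equation}
To define their coefficients, let $\tau\in[0,1]$ be the time since the current letter began. On $\mathsf a,\mathsf u,\mathsf d,\mathsf b$ the matrix $A_*$ equals $\gamma\psi(\tau)P$, $\psi(\tau)H$, $-\psi(\tau)H$ and $0$, respectively. On the first $\mathsf b$ of each spacer $g_k$ with $k\equiv p\pmod 2$ we set
\[
 M_{p,i}=(-1)^ie^{-k^4}h_k^{-1}\psi(\tau/h_k-i)\,N,
\]
and $M_{p,i}=0$ at all other times.

The transition matrix of \eqref{eq.planar} across $\mathsf a$ is $Z=\operatorname{diag}(e^\gamma,1)$. Across $g_k$ it is
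\begin{equation}\label{eq.spacer}
 e^{-k^4H}\big(I+e^{-k^4}yN\big)e^{k^4H}=I+yN .
\end{equation}
Here $y=0$ if $k\not\equiv p$. Otherwise $y$ is $(-1)^i$ times the average of $\varsigma_\eps$ with weight $h_k^{-1}\psi(\tau/h_k-i)$. In all cases $|y|\le1$, so $\|I+yN\|\le3$.

The tensor product of the eight equations is an equation
\begin{equation}\label{eq.tensor}
 \dot v=\big(A(t)+\varsigma_\eps(t)M(t)\big)v,\qquad v\in\R^{256},
\end{equation}
in which $A$ and $M$ are Kronecker sums. At most one $M_{p,i}$ is nonzero at any time, so $M^2=0$ and $\|M\|\le2\max\psi$. If $\varsigma_\eps$ is replaced by zero, every spacer acts as the identity and every $\mathsf a$ multiplies $e_1^{\otimes8}$ by $e^{8\gamma}$.

\emph{Step 3: switching lowers the growth rate.} For small $\eps$ choose $k$ with $8h_k<\eps\le8h_{k-1}$, and consider any occurrence of $w_{k+1}=w_kg_kw_k$. The four pulses in its middle spacer occupy an interval of length $4h_k<\eps/2$, which contains at most one switch. Thus $\varsigma_\eps$ is constant across pulses $0$ and $1$, or across pulses $2$ and $3$. Because the signs $(-1)^i$ alternate, one of the equations \eqref{eq.planar} with $p\equiv k$ has $y=1$ exactly. The upper left entry of $I+N$ is zero, and so
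\[
 \|Z^{n_k}(I+N)Z^{n_k}\|\le e^{\gamma n_k}+2 .
\]

In that same equation the spacers $g_{k-1}$ have $y=0$, by parity. For a spacer $g_j$ with $j\le k-2$ we have $h_j/\eps\ge2^{3k^2-9k+4}$. Expanding $\varsigma$ in its Fourier series, which has no constant term, then gives $|y|\le\exp(-2^{k^2})$ for large $k$. Consequently the transition matrix across either copy of $w_k$ differs from $Z^{n_k}$ by at most
\[
 e^{\gamma n_k}\Big[\big(1+2\exp(-2^{k^2})\big)^{n_k}-1\Big]\le e^{-\gamma n_k}
\]
for large $k$. The transition matrix of this equation across $w_{k+1}$ therefore has norm at most $e^{\gamma n_k}+11\le2e^{\gamma n_k}$.

For each of the other seven equations the norm is at most $(3e^\gamma)^{2n_k}$. Norms multiply under tensor products. For \eqref{eq.tensor}, the logarithm of the norm across $w_{k+1}$ is thus at most
\[
 (15\gamma+16)n_k\le7.58\,\gamma\,n_{k+1}\le7.6\,\gamma\nu\,|w_{k+1}|
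\]
for large $k$. Now $w_\infty$ is a concatenation of copies of $w_{k+1}$ and of spacers, and on a spacer $\|A+\varsigma_\eps M\|\le10\max\psi\le7.6\gamma\nu$. Any time interval cuts at most two of these copies of $w_{k+1}$. Hence, for all small $\eps$, the transition matrix of \eqref{eq.tensor} from time $s$ to time $t\ge s$ is bounded by $C_\eps e^{7.6\gamma\nu(t-s)}$, uniformly in $\varphi$.

\emph{Step 4: a constant coupling matrix.} Put $c_1=7.8\gamma\nu$, and consider the equation on $\R^{512}$ with coefficient $\tilde A+\varsigma_\eps\tilde B$, where
\[
 \tilde A=\begin{bmatrix}A-c_1I&0\\0&-c_1I\end{bmatrix},\qquad
 \tilde B=\begin{bmatrix}M&0\\I&-M\end{bmatrix}.
\]
It is block triangular with bounded coefficients, and both diagonal blocks decay uniformly at rate $0.2\gamma\nu$. It is therefore uniformly exponentially stable with rate $c=0.1\gamma\nu$. Since $M^2=0$,
\[
 \tilde B=JB_0J^{-1},\qquad J=\begin{bmatrix}I&M\\0&I\end{bmatrix},\qquad B_0=\begin{bmatrix}0&0\\I&0\end{bmatrix}.
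\]
Both $J$ and $J^{-1}$ are bounded. Multiplying the state by $J^{-1}$ changes the coefficient to $A_0+\varsigma_\eps B_0$, where $A_0=J^{-1}(\tilde AJ-\dot J)$.

\emph{Step 5: the oscillator.} Take a smooth diffeomorphism of the sphere that contains the full shift on our four letters, for instance the square of Smale's horseshoe map. Form its suspension flow with roof one. The coefficients $A$ and $M$ are given by smooth functions on the suspension manifold, as we now check.

The indicator of the current letter extends to a smooth cutoff, and $\psi$ is flat at $0$ and $1$. This handles $A$. The $k$th term of $M$ is selected by the pattern $\mathsf u\mathsf b^k\mathsf d$. The indicator of this pattern extends to a product of $k+2$ cutoffs composed with iterates of the diffeomorphism, and this product has $C^q$ norm at most $C_q^k$. The $k$th term thus has $C^q$ norm $O(C_q^k\,e^{-k^4}2^{(q+1)k^3})$, which is summable in $k$ for every $q$. Hence $M$ and $A_0$ are $C^\infty$.

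Embed the manifold in a Euclidean space, and extend the suspension field $G$ and the function $A_0$ smoothly with compact support. Define
\[
 f(x,v)=\big(G(x),\,(A_0(x)-B_0)v\big),\qquad B=\operatorname{diag}(-c_2I,\,B_0),\qquad c_2=\sup\|DG\|+c .
\]
Let $\Sigma$ be the set of two-sided sequences all of whose finite subwords occur in $w_\infty$. Let $\Omega$ be the suspension of $\Sigma$, placed in $\{v=0\}$. On $\Omega$ the transverse equation \eqref{eq.trans} of the network \eqref{eq.onoff} has coefficient
\[
 \operatorname{diag}\big(DG-c_2(1+\varsigma(t/\eps))I,\ \ A_0+\varsigma(t/\eps)B_0\big).
\]
The first block decays uniformly at rate $c$, because $\varsigma$ has a bounded primitive. So does the second. Indeed, on any finite interval its coefficient is a limit of coefficients seen along $w_\infty$ with suitable phases, and the bound of Step 4 is uniform in the phase.

Finally, a limit of the empirical measures of the words $w_k$ is shift invariant, is carried by $\Sigma$, and gives $\mathsf a$ the frequency $\nu$. Some ergodic component gives $\mathsf a$ a frequency of at least $\nu$. Let $\mu$ be its suspension. In $\Sigma$, successive letters $\mathsf a$ are separated by exactly one spacer. By the last sentence of Step 2, the averaged network has $\chi_1\ge8\gamma\nu-c_1>0$.
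\hfill$\blacksquare$

\medskip
This oscillator is artificial, and we do not suggest that familiar oscillators behave in the same way. It shows that no general converse is available for periodic switching. By Theorem \ref{thm.main}, any fixed relative amount of jitter destroys its synchronization once $\eps$ is small enough.

\section{Appendix}

\noindent\emph{Proof of Lemma \ref{lem.main}}:\\
Fix $a\ge1$ with $\|A\|+\|E\|\le a$, so that $|\chi|\le a$. Let $\Phi(t,s)$ be the transition matrix of $\dot x=A(\theta_t\omega)x$. Constants $C$, and those implied by $O(\cdot)$, never depend on $\eps$ or $\omega$.

\medskip
\noindent\emph{Step 1: growth of the averaged equation.}
For $\tau>0$ and $t\ge s$,
\begin{equation}\label{eq.sub}
 \log\|\Psi(t,s)\|\le\frac1\tau\int_s^t\log\|\Psi(u+\tau,u)\|\,du+2a\tau,
\end{equation}
and the same holds for $\Phi$. To see this, factor the transition matrix along a grid of spacing $\tau$ and average over the position of the grid.

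The function $\tau^{-1}\log\|\Phi(\tau,0)\|$ of $\omega$ has mean tending to $\chi$ as $\tau\to\infty$. Apply Birkhoff's theorem to it in \eqref{eq.sub}. For every $\delta>0$, almost every $\omega$ and all large $T$, we obtain
\begin{equation}\label{eq.upper}
 \|\Phi(t,s)\|\le e^{\delta T}e^{\chi(t-s)},\qquad0\le s\le t\le T .
\end{equation}

Let $V(\omega)$ be the subspace of vectors $v$ with $\limsup t^{-1}\log|\Phi(t,0)v|<\chi$. Then $\Phi(t,0)V(\omega)=V(\theta_t\omega)$. By the multiplicative ergodic theorem, $V$ is measurable, its codimension is almost everywhere the multiplicity $p\ge1$ of $\chi$, and $|\det\Phi(t,0)|$ grows at the sum of all the exponents. By Hadamard's inequality, volume in $V$ grows at most at the sum of the exponents below $\chi$. The determinant of the map induced on $\R^d/V$ therefore grows at rate at least $p\chi$. Each of its $p$ singular values is at most $\|\Phi(t,0)\|$, so all of them grow at rate $\chi$. Thus, for almost every $\omega$ and all large $T$,
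\begin{equation}\label{eq.lower}
 \dist\big(\Phi(T,0)v,V(\theta_T\omega)\big)\ge e^{(\chi-\delta)T}\dist\big(v,V(\omega)\big)\qquad\text{for all }v .
\end{equation}

\medskip
\noindent\emph{Step 2: an averaging estimate.}
Let $R,T\ge1$. On an interval of length at most $T$, suppose that $\|\Phi(t,s)\|\le Re^{\chi(t-s)}$ for $t\ge s$. Suppose also that the integral $S(t)$ of $E(\cdot/\eps)$ from the left endpoint satisfies $\|S\|\le b$, where $bRT\le1/2$. Then on that interval
\begin{equation}\label{eq.avg}
 \|\Psi(t,s)-\Phi(t,s)\|\le C\,bR^2T\,e^{\chi(t-s)},\qquad t\ge s,
\end{equation}
with $C$ depending only on $a$. Indeed, the classical substitution $z=(I+S)y$ of averaging theory gives
\[
 \dot y=Ay+(I+S)^{-1}(AS+ES-SA)\,y .
\]
The added coefficient has norm at most $4ab$. By Gronwall's inequality, the transition matrix for $y$ differs from $\Phi(t,s)$ by at most $R(e^{4abRT}-1)e^{\chi(t-s)}$. Returning to $z$ gives \eqref{eq.avg}.

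\medskip
\noindent\emph{Step 3: proof of (i).}
Choose $\tau\ge1$ so that $\tau^{-1}\log\|\Phi(\tau,0)\|$ has mean less than $\chi+\eta/2$. Put $b(u)=\sup_{0\le s\le\tau}\|\int_u^{u+s}E(v/\eps)\,dv\|$. Then, with $C$ depending on $\tau$,
\[
 \log\|\Psi(u+\tau,u)\|\le\log\|\Phi(u+\tau,u)\|+Cb(u).
\]
For small $b(u)$ this follows from \eqref{eq.avg} with $R=e^{2a\tau}$. For the remaining values it holds because both logarithms lie in $[-a\tau,a\tau]$. With $E_N(v)=N^{-1}\int_v^{v+N}E$ we have
\[
 b(u)\le\eps aN+\int_u^{u+\tau}\|E_N(v/\eps)\|\,dv .
\]
Now \eqref{eq.sub} and Birkhoff's theorem give
\begin{equation}\label{eq.usc}
 \limsup_{t\to\infty}t^{-1}\log\|\Psi(t,0)\|\le\chi+\eta/2+C(\eps N+\Delta_N).
\end{equation}
Choosing first $N$ and then $\eps$ proves (i).

\medskip
\noindent\emph{Step 4: properties of diffusive signals.}
From now on $E$ is diffusive with mean zero, and $\mathcal E$ is the linear span of its set of values. By (b) the chain converges to $\pi$ geometrically, uniformly in the initial state. Hence $g(x)=\sum_{k\ge0}\Ex_x\int_k^{k+1}E$ is bounded. Put $Y_k=\int_k^{k+1}E+g(X_{k+1})-g(X_k)$. These are bounded martingale differences with values in $\mathcal E$, and
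\begin{equation}\label{eq.mart}
 \int_0^kE(t)\,dt=\sum_{j<k}Y_j+g(X_0)-g(X_k).
\end{equation}
Doob's inequality gives
\begin{equation}\label{eq.doob}
 \Ex\Big[\sup_{0\le s\le t}\Big\|\int_k^{k+s}E\Big\|^2\ \Big|\ \mathcal F_k\Big]\le C(1+t).
\end{equation}
By the ergodic theorem, $\Delta_N\le CN^{-1/2}$ almost surely for the stationary chain. By (b), the same holds for every initial law. Thus \eqref{eq.usc} gives the upper bound in (ii), with a nonrandom threshold for $\eps$.

For the lower bound we need to know that integrals of $E$ are spread out. Let $q_m$ be the supremum of
\[
 \Prob\Big(\Big|\ell\Big(\int_0^mE\Big)-\alpha\Big|\le1\ \Big|\ X_0=x,\ X_m=x'\Big)
\]
over unit functionals $\ell$ on $\mathcal E$, real numbers $\alpha$, all $x$ and $\pi$-almost all $x'$. (If $\mathcal E=\{0\}$ there is nothing to prove.) We claim that
\begin{equation}\label{eq.anti}
 q_m\to0\qquad\text{as }m\to\infty .
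\end{equation}
Let $p_k$ denote the $k$-step transition density, and let $m>2n_0$. Under the conditioning, the law of the process on $[n_0,m-n_0]$ has density
\[
 p_{n_0}(x,X_{n_0})\,p_{n_0}(X_{m-n_0},x')/p_m(x,x')\le c_0^3
\]
with respect to the stationary law. Therefore
\[
 q_m\le c_0^3\,\sup_{\ell,\alpha}\Prob_\pi\Big(\Big|\ell\Big(\int_0^{m-2n_0}E\Big)-\alpha\Big|\le1+2an_0\Big).
\]
Stationary ergodic square-integrable martingale differences obey the central limit theorem \cite{Bill}. By \eqref{eq.mart}, $m^{-1/2}\int_0^mE$ converges in law to a Gaussian on $\mathcal E$, which is nondegenerate by (c). After this rescaling, the events above are slabs of width $O(m^{-1/2})$. Along any sequence of such slabs we may assume that the normals converge, and that the offsets converge or tend to infinity. In either case the probabilities tend to zero, which proves \eqref{eq.anti}.

\medskip
\noindent\emph{Step 5: the vectors that switching cannot move out of $V$.}
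For $G\in\mathcal E$ write $\hat G(s)=\Phi(s,0)^{-1}G\,\Phi(s,0)$. For a vector $v$ and a tuple $\mathbf s=(s_1,\dots,s_k)$ with $0\le s_1\le\dots\le s_k$, define a multilinear map $\Theta_{\mathbf s,v}:\mathcal E^k\to\R^d/V(\omega)$ by
\[
 \Theta_{\mathbf s,v}(G_1,\dots,G_k)=\hat G_k(s_k)\cdots\hat G_1(s_1)\,v\quad\bmod V(\omega).
\]
The empty tuple is allowed, and gives $v\bmod V(\omega)$. Let $K(\omega)$ be the subspace of those $v$ for which all these maps vanish. Then $K(\omega)\subset V(\omega)$. By continuity it is enough to test rational tuples with $0<s_1<\dots<s_k$, so $K$ is measurable.

The Peano--Baker series expresses $\Phi(t,0)^{-1}\Psi(t,0)$ as a sum of integrals of products $\hat G_k(s_k)\cdots\hat G_1(s_1)$ with $s_1\le\dots\le s_k\le t$. A product of this form based at $\theta_t\omega$ is conjugate by $\Phi(t,0)$ to one based at $\omega$ whose times are all at least $t$. It follows that
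\begin{equation}\label{eq.inv}
 \Psi(t,0)K(\omega)\subset K(\theta_t\omega)
\end{equation}
for every bounded signal with values in $\mathcal E$. In particular, $\dim K(\theta_t\omega)$ is nondecreasing in $t$. Since $\mu$ is invariant, this dimension is constant in $t\ge0$ for almost every $\omega$, and then \eqref{eq.inv} is an equality. Writing $|z|_t=\dist(z,K(\theta_t\omega))$, we obtain
\begin{equation}\label{eq.crude}
 |\Psi(t,s)z|_t\ge e^{-a(t-s)}|z|_s,\qquad t\ge s\ge0 .
\end{equation}

We now fix the constants, taking $0<\eta<1/4$. The seminorms $v\mapsto\|\Theta_{\mathbf s,v}\|$ have common kernel $K(\omega)$. In finite dimensions, finitely many of them already have this kernel. Hence there are a finite family $\mathcal W$ of strictly increasing tuples of positive times and a number $c>0$ such that
\begin{equation}\label{eq.words}
 \max_{\mathbf s\in\mathcal W}\|\Theta_{\mathbf s,v}\|\ge c\,\dist(v,K(\omega))\qquad\text{for all }v,
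\end{equation}
on a set of $\omega$ of measure at least $1-\eta$. Let $\kappa\ge1$ bound the lengths of these tuples. By \eqref{eq.anti}, choose $m$ with $\kappa q_m\le\eta^{2^\kappa}$. Set
\[
 \beta=\frac{\kappa+1}{\eta},\qquad\delta=\frac1{12\beta},\qquad T=\lceil\beta\log(1/\eps)\rceil,\qquad R=e^{\delta T}.
\]
Then $R=O(\eps^{-1/12})$, so
\begin{equation}\label{eq.small}
 \eps^{1/3}R^3T\to0\qquad\text{as }\eps\to0 .
\end{equation}
Call $\omega$ \emph{good} if \eqref{eq.upper}, \eqref{eq.lower} and \eqref{eq.words} hold. For small $\eps$ the good points have measure at least $1-2\eta$.

\medskip
\noindent\emph{Step 6: growth across one block.}
We claim that for all small $\eps$, whenever $\theta_{t_0}\omega$ is good, every solution of \eqref{eq.lin} with a nonrandom initial value satisfies
\begin{equation}\label{eq.block}
 \Prob\Big(|z(t_0+T)|_{t_0+T}\ge e^{(\chi-\eta)T}|z(t_0)|_{t_0}\ \Big|\ \mathcal F_{\lceil t_0/\eps\rceil}\Big)\ge1-2\eta .
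\end{equation}
Condition on $\mathcal F_{\lceil t_0/\eps\rceil}$, which determines $v=z(t_0)$. In the rest of this step, $\Phi$, $\Theta$ and $|\cdot|_t$ are based at $\theta_{t_0}\omega$. By \eqref{eq.inv} and scaling we may assume that $v$ is a unit vector orthogonal to $K$. Take the first tuple $\mathbf s=(s_1,\dots,s_k)$ in $\mathcal W$ with $\|\Theta_{\mathbf s,v}\|\ge c$.

Place $k$ \emph{windows} $[\eps i_j,\eps(i_j+m))$ in the block $[t_0,t_0+T]$, where $i_j=\lceil(t_0+s_j)/\eps\rceil$. For small $\eps$ they are disjoint and leave $k+1$ gaps. Let $\Gamma_1,\dots,\Gamma_k$ be the transition matrices across the windows, and $\Psi_0,\dots,\Psi_k$ those across the gaps. The state at the end of the block is
\[
 z_*=\Psi_k\Gamma_k\Psi_{k-1}\cdots\Gamma_1\Psi_0v .
\]

Let $\mathcal A$ be the event that, in each gap, all integrals of $E(\cdot/\eps)$ from the left endpoint have norm at most $\eps^{1/3}$. By \eqref{eq.doob}, its complement has probability $O(\eps^{1/3}T)$, which is less than $\eta$ for small $\eps$. Condition further on the signal outside the windows and on the states of the chain at the ends of the windows. These data determine $\mathcal A$ and all the $\Psi_j$. Assume that $\mathcal A$ holds. By the Markov property, the pieces of the signal in the windows are now independent, and each has a conditional law of the kind used to define $q_m$.

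Take an independent copy of each piece, with transition matrix $\Gamma_j'$. Let $D_j\in\mathcal E$ be the difference between the integrals of $E$ over $[i_j,i_j+m)$ in the two copies. The first-order contribution of $A$ is the same in both, so
\[
 \Gamma_j-\Gamma_j'=\eps\big(D_j+O(\eps)\big),\qquad\|D_j\|\le2am .
\]
Put $s_0=0$. The first $k$ gaps have bounded length, and \eqref{eq.avg} gives $\Psi_j=\Phi(s_{j+1},s_j)+O(\eps^{1/3})$ for $j<k$. For the last gap, \eqref{eq.upper} and \eqref{eq.avg} give
\[
 \Psi_k=\Phi(T,s_k)+O(\eps^{1/3}R^2Te^{\chi T}),\qquad\|\Phi(T,s_k)\|=O(Re^{\chi T}).
\]
Choosing $\Gamma_j$ or $\Gamma_j'$ in each window produces $2^k$ versions of $z_*$. Their alternating sum is
\begin{align*}
 w&=\Psi_k(\Gamma_k-\Gamma_k')\Psi_{k-1}\cdots(\Gamma_1-\Gamma_1')\Psi_0v\\
  &=\eps^k\Big(\Phi(T,0)\,\hat D_k(s_k)\cdots\hat D_1(s_1)\,v+O(\eps^{1/3}R^2Te^{\chi T})\Big).
\end{align*}
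Since $K\subset V$, the estimates \eqref{eq.lower} and \eqref{eq.small} show that, for small $\eps$,
\begin{equation}\label{eq.alt}
 |\Theta_{\mathbf s,v}(D_1,\dots,D_k)|\ge c\quad\Longrightarrow\quad|w|_T\ge\tfrac12c\,\eps^ke^{(\chi-\delta)T}.
\end{equation}

The hypothesis of \eqref{eq.alt} fails with probability at most $kq_m$. To see this, choose unit arguments in the last $k-1$ slots, and a unit covector, at which $\|\Theta_{\mathbf s,v}\|$ is attained. This yields a unit functional $\ell$ on $\mathcal E$ with
\[
 \|\Theta_{\mathbf s,v}(D_1,\cdot,\dots,\cdot)\|\ge|\ell(D_1)|\,\|\Theta_{\mathbf s,v}\| .
\]
Conditioning on the second copy shows that $\Prob(|\ell(D_1)|\le1)\le q_m$. Now fix $D_1$ and repeat the argument for $D_2,\dots,D_k$.

Put $\rho=2^{-\kappa-1}c\,\eps^\kappa e^{(\chi-\delta)T}$, and let $p_*$ be the conditional probability that $|z_*|_T<\rho$. Applying the Cauchy--Schwarz inequality once for each window shows that all $2^k$ versions satisfy this inequality simultaneously with probability at least $p_*^{2^k}$. This is the decoupling inequality of \cite{CTV}. On that event $|w|_T<2^k\rho$, so the conclusion of \eqref{eq.alt} fails. Therefore
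\[
 p_*^{2^k}\le kq_m\le\eta^{2^\kappa},
\]
and $p_*\le\eta$. For $k=0$, \eqref{eq.alt} gives $p_*=0$ directly.

Finally, $T^{-1}\log\rho\to\chi-\delta-\kappa/\beta>\chi-\eta$ as $\eps\to0$. Adding the probability of the complement of $\mathcal A$ proves \eqref{eq.block}. Every smallness requirement on $\eps$ was independent of $t_0$, of $v$ and of the good point.

\medskip
\noindent\emph{Step 7: joining the blocks.}
By Birkhoff's theorem, for almost every $\omega$ the times $t$ at which $\theta_t\omega$ is good have density at least $1-2\eta$. Fix such an $\omega$, for which \eqref{eq.crude} also holds and $V(\omega)\ne\R^d$. Take $z(0)\notin K(\omega)$.

Choose good times $t_1<t_2<\cdots$ successively, with $t_{i+1}\ge t_i+T$ and with $t_{i+1}$ within $2^{-i}$ of the infimum of the admissible choices. These times do not depend on the switching signal. The set not covered by the blocks $[t_i,t_i+T]$ has upper density at most $2\eta$.

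Say that the $i$th block fails if the event in \eqref{eq.block} does not occur. Failure is $\mathcal F_{\lceil t_{i+1}/\eps\rceil}$-measurable and has probability at most $2\eta$ given $\mathcal F_{\lceil t_i/\eps\rceil}$. By the strong law for bounded martingale differences, the upper frequency of failures is almost surely at most $2\eta$. The time outside successful blocks thus has upper density at most $4\eta$. Using \eqref{eq.crude} there, we obtain, with probability one,
\[
 \liminf_{t\to\infty}\frac1t\log\|\Psi(t,0)\|\ge\liminf_{t\to\infty}\frac1t\log|z(t)|_t\ge\chi-(1+8a)\eta .
\]
Since $\eta$ was arbitrary, this is the lower bound in (ii).
\hfill$\blacksquare$

\end{document}
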